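\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\div{\mathop{\rm div}\nolimits}
\def\de{\,\mathrm d}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathcal H}
\def\G{\mathcal G}
\def\Y{\mathcal Y}
\def\be{\mathbf e}

\begin{document}

\title[A sharp threshold for the viscoelastic paradox]{A sharp threshold for the viscoelastic paradox in nonlinear Kelvin-Voigt models of fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study brittle fracture in Kelvin-Voigt materials with linear elasticity and a monotone viscous law whose dissipation grows like the $q$-th power of the strain rate. We show that the viscoelastic paradox is governed by the exponent $4/3$. If $q\ge 4/3$, no crack tip in the plane, and no regular crack front in space, can advance under Griffith's energy-dissipation balance. If $q<4/3$ the paradox disappears. With inertia, we construct cracks that run along a strip at any sub-Rayleigh speed $v$ and satisfy the balance exactly; for small $v$ the apparent fracture energy exceeds the toughness by a term of order $v^{1/3}$. Without inertia, we solve the coupled displacement-crack problem along a straight path for arbitrary data, with a continuous crack length and the full Griffith criterion.
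\end{abstract}

\maketitle

\noindent{\bf Keywords}: dynamic fracture, nonlinear viscoelasticity, shear thinning, monotone operators, Griffith criterion, viscoelastic paradox

\medskip

\noindent{\bf MSC 2020}: 35Q74, 35C07, 47H05, 74D10, 74R10.

\section{Introduction}

A sharp-crack model of brittle fracture couples two laws. Outside the crack $\Gamma_t$, the displacement $u$ of a body $\Omega\subset\R^d$ obeys the balance of momentum
\begin{equation}\label{eq:mom}
\varrho\ddot u(t)-\div\sigma(t)=f(t)\quad\text{in }\Omega\setminus\Gamma_t,\ t\in[0,T],
\end{equation}
where $\sigma$ is the stress, $f$ is a body force, and $\varrho=1$ in the dynamic regime, $\varrho=0$ in the quasistatic one. The crack is tied to the displacement by Griffith's criterion \cite{Grif,Mott}: each unit of new crack area has to be paid for with a fixed amount $G_c>0$ of mechanical energy. For elastic materials, $\sigma=\C eu$ with $eu$ the linearised strain, the resulting dynamic problem is studied in \cite{DML,DMLT}.

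In a material of Kelvin-Voigt type a viscous stress is added to the elastic one:
\begin{equation}\label{eq:law}
\sigma=\C eu+A(e\dot u),
\end{equation}
with $A$ monotone. If the Dirichlet datum does not depend on time, Griffith's balance becomes
\begin{equation}\label{eq:global}
\mathscr E(t)+\int_0^t\!\!\int_\Omega A(e\dot u)\cdot e\dot u\de x\de s+G_c\HH^{d-1}(\Gamma_t\setminus\Gamma_0)=\mathscr E(0)+\int_0^t\!\!\int_\Omega f\cdot\dot u\de x\de s\quad\text{for all }t\in[0,T],
\end{equation}
where $\mathscr E$ is the sum of the kinetic and elastic energies. When $A$ is linear and positive definite, \eqref{eq:mom} can be tested with $\dot u$, and this gives \eqref{eq:global} without the surface term \cite{DML,Tasso}. Thus no load can make a crack grow. This is the \emph{viscoelastic paradox}, see \cite[Chapter 7]{Slepyan}.

In the mathematical literature the paradox has been avoided by changing the nature of the model. One can let the viscosity coefficient vanish around the moving tip \cite{CS}, or replace \eqref{eq:law} by a law with memory whose instantaneous response is elastic \cite{Sapio,Cianci}. It is natural to ask whether a nonlinear law, the same at every point of the body, can have this effect. Caponi, Carbotti, and Sapio \cite{CCS} examined this question for $\sigma=|eu+e\dot u|^{p'-2}(eu+e\dot u)$ and found that the paradox persists. In their model, as in the linear one, the strain rate is as integrable as the strain, so that the velocity is again an admissible test function. The same happens for \eqref{eq:law} when $A(\xi)\cdot\xi$ grows like $|\xi|^q$ with $q\ge2$.

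The purpose of this paper is to treat the remaining range $1<q<2$ of shear-thinning viscosities, where that argument is not available. The main example is the Carreau law
\begin{equation}\label{eq:carreau}
A(\xi)=(1+|\xi|^2)^{\frac{q-2}{2}}\xi,
\end{equation}
which is the classical Kelvin-Voigt law for $q=2$. We prove that
\[
\text{\emph{the viscoelastic paradox occurs for $q\ge 4/3$ and fails for $q<4/3$.}}
\]

Our first result, Theorem~\ref{thm:steady}, concerns the dynamic problem for $q<4/3$. For every speed $v$ below the Rayleigh speed we construct a crack that runs steadily along a clamped strip, with no body force, and satisfies Griffith's balance. The energy $W$ per unit length stored ahead of the crack obeys
\[
W-G_c\simeq v^{1/3}\quad\text{as }v\to0,
\]
with an exponent independent of $q$. Power laws of this kind are familiar in the fracture of elastomers, where they are obtained from linear viscoelasticity by cutting off the tip singularity, see \cite{PB}. Here there is no cut-off. Our second result, Theorem~\ref{thm:qs}, solves the quasistatic initial value problem for $q<4/3$, with the crack length as an unknown. For arbitrary data we obtain a continuous crack evolution that satisfies both \eqref{eq:global} and Griffith's stability condition. Unlike in \cite{TZ,KMZ}, no artificial viscosity acts on the crack length. To our knowledge, these are the first examples of cracks growing under Griffith's balance in a homogeneous Kelvin-Voigt material.

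In the opposite direction, Theorem~\ref{thm:paradox} proves the paradox down to $q=4/3$, endpoint included, for all weak solutions, with or without inertia. In the plane it applies to an arbitrary motion of a tip along a Lipschitz path. In space it applies to fronts with finite positive normal speed.

The value $4/3$ has a simple formal explanation. An elastic tip absorbs energy because the strain behaves like $r^{-1/2}$ at distance $r$. If the tip moves, the strain rate behaves like $r^{-3/2}$, and its $q$-th power is integrable exactly when $q<4/3$. For creep and viscoplastic laws of Maxwell type, formal arguments of this kind go back to Hui and Riedel \cite{HR} and Freund and Hutchinson \cite{FH}. They do not give a proof in either direction: the viscous term has the highest order in \eqref{eq:mom} and may change the singularity, and no expansion near the tip is known for weak solutions. For the steady cracks we use that backward differences along the crack are admissible test functions, which makes the problem monotone; one-sided translations were used for mixed problems by Savar\'e \cite{Savare}. For the quasistatic problem we combine De Giorgi's variational interpolation \cite[Chapter 3]{AGS} with a chain rule across the moving tip. For the paradox we measure the lost energy by a distribution, as Duchon and Robert \cite{DR} do for fluids, and we estimate it by comparing the strain with the strain present just before the crack arrives.

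Two questions are not settled here. The first is the initial value problem with inertia and unknown crack for $q<4/3$, for which we only construct steady solutions. The second is whether very irregular cracks, with no regular growth points in the sense of Definition~\ref{def:reg}, can escape the paradox when $4/3\le q<2$.

The paper is organised as follows. Section~\ref{sec:model} contains the assumptions, the notion of solution, and the statements. Steady cracks are constructed in Section~\ref{sec:steady} and quasistatic evolutions in Section~\ref{sec:qs}. The paradox is proved in Section~\ref{sec:paradox}. The last three sections are independent of one another.

\section{Notation and formulation of the model}\label{sec:model}

\subsection{Notation}
We write $eu=\frac12(\nabla u+\nabla u^T)$ and $a\odot b=\frac12(a\otimes b+b\otimes a)$. A dot between vectors or matrices is the Euclidean product, $\be_i$ are the coordinate vectors, $B_r(x)$ is an open ball, $B_r=B_r(0)$, and $q'=q/(q-1)$. The norm of $L^s(\Omega)$ is $\|\cdot\|_s$, and target spaces are omitted. Spatial derivatives are always taken outside the crack path and regarded as functions defined a.e. The positive constants $c,C$ may change from line to line.

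\subsection{Mathematical framework}
Let $T>0$, $d\in\{2,3\}$, $\varrho\in\{0,1\}$, and $1<q\le2$. When $d=3$ we only consider $q\ge4/3$. On the geometry we assume:
\begin{itemize}
\item[(E1)] $\Omega\subset\R^d$ is a bounded Lipschitz domain or the strip $\R\times(-1,1)$, and $\partial_D\Omega\subset\partial\Omega$ is a Borel set;
\item[(E2)] the crack path $\Gamma$ is relatively closed in $\Omega$, is locally a Lipschitz graph, and splits $\Omega$ into two Lipschitz domains $\Omega^\pm$;
\item[(E3)] the sets $\Gamma_t\subset\Gamma$ are relatively closed and nondecreasing in $t\in[0,T]$.
\end{itemize}
The \emph{arrival time} of the crack at $x\in\Gamma$ is $\tau(x):=\inf\{t:x\in\Gamma_t\}$, with $\inf\emptyset=\infty$. We speak of a \emph{one-tip crack} if $d=2$, $\Gamma$ is a simple curve with arc-length parametrisation $\gamma$, and $\Gamma_t=\{\gamma(s):s\le\ell(t)\}$ with $\ell$ nondecreasing and $\gamma(\ell(t))\in\Omega$.

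The elasticity tensor $\C$ is constant, symmetric, and positive definite on $\R^{d\times d}_{sym}$, and $f\in L^\infty(0,T;L^2(\Omega))$. On the viscous law we assume, for some $b>0$:
\begin{itemize}
\item[(A1)] $A=\nabla\Psi$, where $\Psi\colon\R^{d\times d}_{sym}\to\R$ is convex, of class $C^1$, and $\Psi(0)=0$;
\item[(A2)] $A(\xi)\cdot\xi\ge b^{-1}|\xi|^q-b$ and $|A(\xi)|\le b|\xi|^{q-1}$ for all $\xi$.
\end{itemize}
These conditions hold for \eqref{eq:carreau} and for $A(\xi)=|\xi|^{q-2}\xi$. They imply
\begin{equation}\label{eq:psi}
\max\{0,c|\xi|^q-C\}\le\Psi(\xi)\le C|\xi|^q,\qquad\Psi^*(\eta)\ge c|\eta|^{q'},
\end{equation}
where $\Psi^*$ is the Legendre transform. For the construction in the strip we also ask that the viscosity be Newtonian at small rates, as in \eqref{eq:carreau}:
\begin{itemize}
\item[(A3)] $A(\xi)\cdot\xi\ge b^{-1}|\xi|^2$ and $|A(\xi)|\le b|\xi|$ for $|\xi|\le1$.
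\end{itemize}
We set
\[
V:=H^1(\Omega\setminus\Gamma),\qquad V_t:=H^1(\Omega\setminus\Gamma_t),\qquad Y:=W^{1,q}(\Omega\setminus\Gamma).
\]
For bounded $\Omega$ we have $V\hookrightarrow Y\hookrightarrow L^2(\Omega)$. By Korn's inequality in $\Omega^\pm$, the regularity required below is that of a motion with bounded energy and finite dissipation.

\begin{definition}[Weak solution]\label{def:weak}
A \emph{weak solution} to \eqref{eq:mom}--\eqref{eq:law} is a function $u\in L^\infty(0,T;V)\cap W^{1,q}(0,T;Y)$, with $\varrho\dot u\in L^\infty(0,T;L^2(\Omega))$, such that $u(t)\in V_t$ and $\dot u(t)=0$ on $\partial_D\Omega$ for a.e.\ $t$, and
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_\Omega\big(-\varrho\dot u\cdot\dot\varphi+\sigma\cdot e\varphi-f\cdot\varphi\big)\de x\de t=0,\qquad \sigma:=\C eu+F,\quad F:=A(e\dot u).
\end{equation}
Here $\varphi\in L^2(0,T;V)$ is any function with compact support in $(0,T)\times\overline\Omega$ such that $\varrho\varphi\in H^1(0,T;L^2(\Omega))$, and $\varphi(t)\in V_t$, $\varphi(t)=0$ on $\partial_D\Omega$ for a.e.\ $t$. In the strip, integrability is required on bounded subsets only.
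\end{definition}

As in \cite{DML,CCS}, the crack faces are traction free and no contact condition is imposed. Let $E:=\frac\varrho2|\dot u|^2+\frac12\C eu\cdot eu$ be the energy density. If $\Omega$ is bounded, then $u$ is weakly continuous in $V$ and $\varrho\dot u$ is weakly continuous in $L^2(\Omega)$, by the argument of \cite[Section 2]{CCS}. Hence $\mathscr E(t)=\int_\Omega E(t)\de x$ is defined for every $t$, and \eqref{eq:global} makes sense. The energy lost by a weak solution, other than through viscosity, is described by
\[
\langle\mu,\phi\rangle:=\int_0^T\!\!\int_\Omega\big(E\dot\phi-\sigma\cdot(\dot u\odot\nabla\phi)-\phi F\cdot e\dot u+\phi f\cdot\dot u\big)\de x\de t,\qquad\phi\in C^1_c((0,T)\times\overline\Omega).
\]

\begin{definition}[Local Griffith balance]
A weak solution satisfies the \emph{local Griffith balance} if
\begin{equation}\label{eq:local}
\langle\mu,\phi\rangle=G_c\int_{\{0<\tau<T\}}\phi(\tau(x),x)\de\HH^{d-1}(x)\quad\text{for all }\phi\in C^1_c((0,T)\times\overline\Omega).
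\end{equation}
\end{definition}

This says that energy is lost where and when the crack is created. For a single tip it is a consequence of \eqref{eq:global}.

\begin{lemma}\label{lem:loc}
Let $u$ be a weak solution for a one-tip crack with continuous $\ell$. Set $p(t):=\gamma(\ell(t))$, and let $\chi\in C^1_c(\overline\Omega)$ be equal to $1$ near $p([0,T])$.
\begin{itemize}
\item[(i)] If $\phi$ vanishes near the graph of $p$, then $\langle\mu,\phi\rangle=0$. In particular, for $\zeta\in C_c^1(0,T)$ the number $\langle\mu,\zeta\chi\rangle$ does not depend on $\chi$.
\item[(ii)] If $\langle\mu,\zeta\chi\rangle=G_c\int\zeta\de\ell$ for all $\zeta\in C^1_c(0,T)$, and $\sup_t\int_{B_\delta(p(t))}E(t)\de x\to0$ as $\delta\to0$, then \eqref{eq:local} holds.
\item[(iii)] If $\Omega$ is bounded, then \eqref{eq:global} implies \eqref{eq:local}.
\end{itemize}
\end{lemma}

\begin{proof}
A subscript $\epsilon$ denotes convolution in time with an even mollifier.

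(i) By a partition of unity, we may assume that $\phi$ is supported in an open cylinder $I\times O$ such that $\Gamma_t\cap O$ does not depend on $t\in I$. Then $\varphi=(\phi\dot u_\epsilon)_\epsilon$ is admissible in \eqref{eq:weak}. It gives $\langle\mu,\phi\rangle=0$ with $(u,F,f)$ replaced by $(u_\epsilon,F_\epsilon,f_\epsilon)$, and every term converges as $\epsilon\to0$.

(ii) Fix $\phi$ and put $\zeta^\epsilon(t):=\phi(t,p_\epsilon(t))$ and $\delta:=\epsilon+2\sup|p-p_\epsilon|$. Let $\eta(t,x):=\eta_0((x-p_\epsilon(t))/\delta)$, where $\eta_0\in C_c^\infty(B_2)$ equals $1$ on $B_1$. By (i),
\[
\langle\mu,\phi\rangle=G_c\int\zeta^\epsilon\de\ell+\langle\mu,g\rangle,\qquad g:=(\phi-\zeta^\epsilon\chi)\eta .
\]
On the support of $\eta$ we have $|\phi-\zeta^\epsilon\chi|\le C\delta$. Hence $|g|+|\nabla g|\le C$ and $|\dot g|\le C(1+|\dot p_\epsilon|)$, and $g(t)$ is supported in $B_{3\delta}(p(t))$. Since $\int|\dot p_\epsilon|\de t\le C$, we get $\langle\mu,g\rangle\to0$. Therefore $\langle\mu,\phi\rangle=G_c\int\phi(t,p(t))\de\ell(t)$, which is \eqref{eq:local}.

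(iii) Take $\chi=1$. The first hypothesis of (ii) is the derivative of \eqref{eq:global}. Moreover, \eqref{eq:global} shows that $\mathscr E$ is continuous. The weakly continuous map $t\mapsto(eu(t),\varrho\dot u(t))$ is then strongly continuous in $L^2(\Omega)$, and this gives the second hypothesis.
\end{proof}

\subsection{Main results}
We begin with the dynamic problem. Define $c_R$ by
\begin{equation}\label{eq:cR}
c_R^2:=\inf\Big\{\int_{\{x_2>0\}}\C e\varphi\cdot e\varphi\de x\ :\ \varphi\in H^1(\R\times(0,\infty)),\ \int_{\{x_2>0\}}|\partial_1\varphi|^2\de x=1\Big\}.
\end{equation}
This number is positive by Korn's inequality. For an isotropic material it is the Rayleigh speed.

Let $\Omega=\R\times(-1,1)$, $\partial_D\Omega=\partial\Omega$, and $\Gamma=\R\times\{0\}$. Fix a loading direction $z\in\R^2$, normalised by $\C(z\odot\be_2)\cdot(z\odot\be_2)=1$. Fix also a function $Z$, smooth on each closed half-strip, with
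\[
Z=\pm z\ \text{ on }\{x_2=\pm1\},\qquad Z=z\operatorname{sign}x_2\ \text{ for }x_1\le-2,\qquad Z=zx_2\ \text{ for }x_1\ge-1 .
\]
The state $\lambda Z$ is relaxed far behind the origin, and ahead of it stores the energy $W=\lambda^2$ per unit length.

\begin{theorem}\label{thm:steady}
Assume {\rm(A1)--(A3)} with $1<q<4/3$, and let $\varrho=1$ and $f=0$. For every $v\in(0,c_R)$ there exist $\lambda(v)>0$ and $U\in\lambda(v)Z+V$, with $U=\pm\lambda(v)z$ on $\{x_2=\pm1\}$, such that
\[
u(t,x)=U(x-vt\be_1),\qquad\Gamma_t=(-\infty,vt]\times\{0\}
\]
is, for every $T$, a weak solution that satisfies the local Griffith balance. Moreover, there is $C>0$ such that, for all small $v$,
\begin{equation}\label{eq:third}
C^{-1}v^{1/3}\le\lambda(v)^2-G_c\le Cv^{1/3}.
\end{equation}
\end{theorem}

For the quasistatic problem we assume:
\begin{itemize}
\item[(Q)] $\C$ is isotropic with positive Lam\'e constants, $\Omega\subset\R^2$ is bounded, $\Gamma=\Omega\cap\{x_2=0\}=(0,L)\times\{0\}$, and $\HH^1(\partial_D\Omega\cap\partial\Omega^\pm)>0$.
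\end{itemize}
We fix $0<\ell_0<\ell_1<L$, the initial and the largest admissible crack length. We denote by $X_\ell$ the space of functions in $H^1(\Omega\setminus((0,\ell]\times\{0\}))$ that vanish on $\partial_D\Omega$.

The $\frac12$-homogeneous solutions of $\div\C eS=0$ in the plane slit along $(-\infty,0]\times\{0\}$, with traction-free faces, form the two-dimensional space of Irwin modes. We parametrise it linearly as $\{S_k:k\in\R^2\}$ and write $S_k^\ell:=S_k(\cdot-\ell\be_1)$. The \emph{energy release rate} is the positive definite quadratic form $\G$ determined by
\begin{equation}\label{eq:irwin}
\frac12\int_{\R^2}\C e(S_k^{\ell+h}-S_k^\ell)\cdot e(S_k^{\ell+h}-S_k^\ell)\de x=\G(k)\,h\quad\text{for }h>0 .
\end{equation}
The integral converges, and is linear in $h$, by homogeneity. We call $k$ the \emph{stress intensity vector} of $u\in X_\ell$ if $\nabla(u-S^\ell_k)\in L^4$ near the tip. There is at most one such $k$.

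\begin{theorem}\label{thm:qs}
Assume {\rm(Q)} and {\rm(A1)--(A2)} with $1<q<4/3$, and let $\varrho=0$. For every $u^0\in X_{\ell_0}$ and $f\in L^\infty(0,T;L^2(\Omega))$ there exist a continuous nondecreasing $\ell\colon[0,T]\to[\ell_0,\ell_1]$ with $\ell(0)=\ell_0$, and a weak solution $u$ for $\Gamma_t=(0,\ell(t)]\times\{0\}$ with $u(0)=u^0$, such that:
\begin{itemize}
\item[(i)] the balances \eqref{eq:global} and \eqref{eq:local} hold;
\item[(ii)] for a.e.\ $t$ the function $u(t)$ has a stress intensity vector $k(t)$, and
\[
\G(k(t))\le G_c\quad\text{if }\ell(t)<\ell_1,\qquad\big(\G(k(t))-G_c\big)\dot\ell(t)=0 .
\]
\end{itemize}
If $f$ does not depend on time and the purely elastic equilibrium in $X_{\ell_0}$ has energy release rate larger than $G_c$, then $\ell(T)>\ell_0$ as soon as $T$ exceeds a constant depending on the other data.
\end{theorem}

To state the converse we need one more notion.

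\begin{definition}[Regular growth point]\label{def:reg}
A point $x_0\in\Gamma$ with $t_0:=\tau(x_0)\in(0,T)$ is a \emph{regular growth point} if there is $\Lambda>0$ such that, for all small $r$,
\begin{itemize}
\item[(R1)] $\tau\ge t_0-\Lambda r$ on $\Gamma\cap B_r(x_0)$;
\item[(R2)] both $\{\tau\le t_0\}\cap B_r(x_0)$ and $\{\tau\ge t_0\}\cap B_r(x_0)$ have $\HH^{d-1}$-measure at least $r^{d-1}/\Lambda$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:reg}
These conditions hold wherever $\tau$ is differentiable in a chart with nonzero differential, that is, wherever the front passes with finite positive normal speed. For a one-tip crack they hold at $\HH^1$-a.e.\ point of $\{0<\tau<T\}$, whatever $\ell$ is. Indeed $\tau\circ\gamma$ is monotone, which gives (R2), and hence differentiable a.e., which gives (R1).
\end{remark}

\begin{theorem}\label{thm:paradox}
Assume {\rm(E1)--(E3)} and {\rm(A1)--(A2)} with $4/3\le q\le2$, and let $d\in\{2,3\}$ and $\varrho\in\{0,1\}$. If a weak solution satisfies the local Griffith balance, then the set of regular growth points is $\HH^{d-1}$-negligible. In particular, for a one-tip crack $\ell$ is constant on $(0,T)$. The last conclusion also holds if $\Omega$ is bounded, $\ell$ is continuous, and only \eqref{eq:global} is assumed.
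\end{theorem}

\section{Existence of steadily growing cracks}\label{sec:steady}

In this section we prove Theorem~\ref{thm:steady}. We first solve the steady problem for a given speed and load, and then tune the load so that the tip receives exactly $G_c$. The speed $v\in(0,c_R)$ is fixed. Constants do not depend on $v$ as long as $v\le c_R/2$.

Let $X$ be the space of functions in $H^1(\Omega\setminus\Gamma_0)$ that vanish on $\partial\Omega$, where $\Gamma_0=(-\infty,0]\times\{0\}$. For $\lambda\ge0$, $U\in\lambda Z+X$, and $\varphi\in X$ we set
\[
a(U,\varphi):=\lim_{R\to\infty}\int_{\{|x_1|<R\}}Q(\nabla U,\nabla\varphi)\de x,\qquad Q(\nabla U,\nabla\varphi):=\C eU\cdot e\varphi-v^2\partial_1U\cdot\partial_1\varphi .
\]
Since $\nabla Z$ is constant for $x_1>0$, an integration by parts shows that the limit exists and that $a(Z,\cdot)\in X'$. We extend $\varphi$ by zero from each half-strip to a half-plane and use \eqref{eq:cR} and the inequalities of Korn and Poincar\'e. This gives
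\begin{equation}\label{eq:coer}
a(\varphi,\varphi)\ge(1-v^2/c_R^2)\int_\Omega\C e\varphi\cdot e\varphi\de x\ge c\|\varphi\|_V^2\quad\text{for }\varphi\in X .
\end{equation}
For $h>0$ let $D_hU:=(U-U(\cdot+h\be_1))/h$. This translation shortens the crack, so $D_h$ maps $\lambda Z+X$ into $X$. Writing $Q(\cdot)$ for the quadratic form, we have
\[
Q(\nabla U,\nabla D_hU)=\tfrac h2Q(\nabla D_hU)+\tfrac1{2h}\big(Q(\nabla U)-Q(\nabla U)(\cdot+h\be_1)\big).
\]
The last term telescopes upon integration, and therefore
\begin{equation}\label{eq:shift}
a(U,D_hU)=\tfrac h2a(D_hU,D_hU)-\lambda^2\quad\text{for }U\in\lambda Z+X .
\end{equation}
In particular $a(w,D_hw)\ge0$ for $w\in X$.

Let $U_0\in Z+X$ be the elastic solution, defined by $a(U_0,\varphi)=0$ for all $\varphi\in X$.

\begin{lemma}\label{lem:U0}
We have $|\nabla U_0|+|x||\nabla^2U_0|\le C|x|^{-1/2}$ in $B_{1/2}$, and $\|\nabla\partial_1U_0\|_{L^2(\Omega\setminus B_{1/2})}\le C$.
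\end{lemma}

\begin{proof}
By \eqref{eq:shift},
\begin{equation}\label{eq:U0shift}
a(hD_hU_0,hD_hU_0)=2h .
\end{equation}
Let $m(r):=\|\nabla U_0\|_{L^2(B_r)}$ for $r\le1$. The ball $B_{r/2}(r\be_1/2)\subset B_r$ does not meet the crack, and there $U_0$ solves a strongly elliptic system with constant coefficients. Interior estimates, \eqref{eq:coer}, and \eqref{eq:U0shift} with $h=r/2$ give, for $\theta\le1/4$,
\[
m(\theta r)\le C\sqrt r+\|\nabla U_0\|_{L^2(B_{\theta r}(r\be_1/2))}\le C\sqrt r+C\theta\,m(r).
\]
We choose $\theta$ with $C\theta\le\sqrt\theta/2$ and iterate, obtaining $m(r)\le C\sqrt r$. The pointwise bounds follow from the usual estimates on balls, and on half-balls centred on the crack, of radius comparable to $|x|$. These estimates hold by \eqref{eq:coer} and the method of difference quotients.

Finally, let $\eta$ be smooth, equal to $0$ near the origin and to $1$ outside $B_{1/2}$. For small $h$ both $\eta^2D_hU_0$ and $(\eta^2D_hU_0)(\cdot-h\be_1)$ belong to $X$, so $a(D_hU_0,\eta^2D_hU_0)=0$. Hence $a(\eta D_hU_0,\eta D_hU_0)\le C\int|\nabla\eta|^2|D_hU_0|^2\le C$, and we let $h\to0$.
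\end{proof}

Set $\psi(s):=\min\{s^2,s^q\}$ and $I(\kappa):=\int_\Omega\psi(\kappa|e\partial_1U_0|)\de x$. Because $q<4/3<2$, the integral $\int_{\R^2}\psi(\kappa|x|^{-3/2})\de x$ is finite, and by scaling it equals $C\kappa^{4/3}$. This is the only use of the assumption $q<4/3$ in this section. By Lemma~\ref{lem:U0} and dominated convergence, $I$ is finite and
\begin{equation}\label{eq:I}
I(\kappa)\le C\kappa^{4/3}\quad\text{for }\kappa\le1,\qquad I(\kappa)=o(\kappa^2)\quad\text{as }\kappa\to\infty .
\end{equation}

Let $\Y:=L^q(\Omega)+L^2(\Omega)$. It is reflexive, its dual is $L^{q'}(\Omega)\cap L^2(\Omega)$, and a set is bounded in $\Y$ exactly when $\int\psi(|\cdot|)$ is bounded on it. By (A1)--(A3),
\begin{equation}\label{eq:A}
|A(\xi)|^2+|A(\xi)|^{q'}\le C\psi(|\xi|)\le CA(\xi)\cdot\xi,\qquad A(\xi)\cdot\eta\le\tfrac12A(\xi)\cdot\xi+C\psi(|\eta|).
\end{equation}
The last inequality comes from $A(\xi)\cdot(2\eta-\xi)\le\Psi(2\eta)$. Thus $A\colon\Y\to\Y'$ is bounded, monotone, and hemicontinuous. We also note that $eD_hU$ is an average of translates of $-e\partial_1U$. Hence
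\begin{equation}\label{eq:avg}
e\partial_1U\in\Y\quad\Longrightarrow\quad eD_hU\to-e\partial_1U\text{ strongly in }\Y\text{ as }h\to0.
\end{equation}

\begin{proposition}\label{prop:steady}
For every $\lambda>0$ there exists $U\in\lambda Z+X$ such that $\xi:=-v\,e\partial_1U\in\Y$ and
\begin{equation}\label{eq:steady}
a(U,\varphi)+\int_\Omega A(\xi)\cdot e\varphi\de x=0\quad\text{for all }\varphi\in X .
\end{equation}
\end{proposition}

\begin{proof}
The operator $L_h:=D_h+h\,\mathrm{Id}$ is an isomorphism of $X$, since it is $(h+h^{-1})\mathrm{Id}$ minus $h^{-1}$ times an isometry. By \eqref{eq:shift}, $a(w,L_hw)\ge h\,a(w,w)$ for $w\in X$. Put $\xi_h^0:=\lambda v\,eD_hU_0$. The map
\[
y\mapsto a(L_h^{-1}y,\cdot)+\int_\Omega A(v\,ey+\xi_h^0)\cdot e(\cdot)\de x
\]
from $X$ to $X'$ is continuous and strongly monotone. By the Browder-Minty theorem it has a zero, which we write as $L_hw_h$. Thus
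\begin{equation}\label{eq:approx}
a(w_h,\varphi)+\int_\Omega F_h\cdot e\varphi\de x=0\quad\text{for all }\varphi\in X,\qquad F_h:=A(\xi_h),\quad\xi_h:=v\,eL_hw_h+\xi_h^0 .
\end{equation}
The choice $\varphi=L_hw_h$ gives $\int F_h\cdot\xi_h\le\int F_h\cdot\xi^0_h$. By \eqref{eq:I} and \eqref{eq:avg}, $\xi_h^0$ converges strongly in $\Y$. Hence \eqref{eq:A} bounds $\xi_h$ in $\Y$ and $F_h$ in $\Y'$, and then \eqref{eq:approx} bounds $w_h$ in $X$.

Along a sequence $h\to0$ we have weak limits $\xi$, $F$, and $w$, and $a(w,\varphi)+\int F\cdot e\varphi=0$ on $X$. Let $U:=\lambda U_0+w$. Passing to the limit in the sense of distributions in $\Omega^\pm$, we find $\xi=-v\,e\partial_1U$. In particular $e\partial_1w\in\Y$, and by \eqref{eq:avg} $v\,eL_hw+\xi_h^0\to\xi$ strongly in $\Y$. Therefore
\[
0\le v\,a\big(w_h-w,L_h(w_h-w)\big)=-\int_\Omega(F_h-F)\cdot(\xi_h-\xi)\de x+o(1).
\]
It follows that $\limsup\int F_h\cdot\xi_h\le\int F\cdot\xi$. By monotonicity, $\int(F-A(\eta))\cdot(\xi-\eta)\ge0$ for all $\eta\in\Y$, and Minty's argument gives $F=A(\xi)$.
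\end{proof}

The energy that reaches the tip per unit advance is the stored energy minus the viscous loss:
\[
G(\lambda):=\lambda^2-\frac1v\int_\Omega A(\xi)\cdot\xi\de x .
\]

\begin{lemma}\label{lem:G}
The number $G(\lambda)$ does not depend on the choice of $U$ in Proposition~\ref{prop:steady}. The function $G$ is continuous on $(0,\infty)$, and
\begin{equation}\label{eq:Gbound}
\lambda^2-Cv^{-1}I(\lambda v)\le G(\lambda)\le\lambda^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w:=U-\lambda U_0$. We test \eqref{eq:steady} with $D_hw$, use $a(U,D_hw)=a(w,D_hw)\ge0$, and let $h\to0$. This gives $\int A(\xi)\cdot(\xi+\lambda v\,e\partial_1U_0)\le0$, and \eqref{eq:Gbound} follows from \eqref{eq:A}. If we test with $D_hU$ instead, \eqref{eq:shift} and \eqref{eq:avg} give
\begin{equation}\label{eq:Glim}
G(\lambda)=\lim_{h\to0}\tfrac h2a(D_hU,D_hU).
\end{equation}

Now let $U_1,U_2$ be any solutions with loads $\lambda_1,\lambda_2$ and corresponding values $G_1,G_2$. Set $\eta_i:=\xi_i/\lambda_i$, $A_\lambda(\eta):=A(\lambda\eta)/\lambda$, and $y:=U_1/\lambda_1-U_2/\lambda_2\in X$. We use \eqref{eq:Glim} with the triangle inequality for the norm $a(\cdot,\cdot)^{1/2}$, then the equation for $y$ tested with $D_hy$, and finally the monotonicity of $A_{\lambda_2}$:
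\begin{align*}
v\Big|\frac{\sqrt{G_1}}{\lambda_1}-\frac{\sqrt{G_2}}{\lambda_2}\Big|^2\le\lim_{h\to0}v\,a(y,D_hy)&=-\int_\Omega\big(A_{\lambda_1}(\eta_1)-A_{\lambda_2}(\eta_2)\big)\cdot(\eta_1-\eta_2)\de x\\
&\le\int_\Omega\big(A_{\lambda_2}(\eta_1)-A_{\lambda_1}(\eta_1)\big)\cdot(\eta_1-\eta_2)\de x .
\end{align*}
The last integral vanishes if $\lambda_2=\lambda_1$. It tends to $0$ as $\lambda_2\to\lambda_1$, because $\eta_2$ stays bounded in $\Y$ by \eqref{eq:Gbound}, and $A_{\lambda_2}(\eta_1)\to A_{\lambda_1}(\eta_1)$ in $\Y'$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steady}]
By \eqref{eq:I} and Lemma~\ref{lem:G}, $G$ is continuous and tends to $0$ at $0$ and to $\infty$ at $\infty$. Let $\lambda=\lambda(v)$ be the smallest solution of $G(\lambda)=G_c$, and let $U$ be given by Proposition~\ref{prop:steady}. By Korn's inequality, $\partial_1U\in W^{1,q}$ on bounded parts of $\Omega^\pm$. The change of variables $x\mapsto x-vt\be_1$ reduces \eqref{eq:weak} to \eqref{eq:steady}, so $u$ is a weak solution.

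Let $\chi_R(x):=\chi_0(|x_1|-R)$, where $\chi_0$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Since $E$ is a function of $x-vt\be_1$,
\[
\langle\mu,\zeta\chi_R\rangle=-\int_0^T\zeta\int_\Omega\big(vE\,\partial_1\chi_R+\sigma\cdot(\dot u\odot\nabla\chi_R)+\chi_RF\cdot e\dot u\big)\de x\de t .
\]
We have $\nabla U-\lambda\nabla Z\in L^2(\Omega)$ and $A(\xi)\in L^2(\Omega)$. Hence, as $R\to\infty$, the right-hand side tends to
\[
\Big(v\lambda^2-\int_\Omega A(\xi)\cdot\xi\de x\Big)\int_0^T\zeta\de t=G_cv\int_0^T\zeta\de t .
\]
Lemma~\ref{lem:loc}(i)--(ii) now gives the local Griffith balance.

It remains to prove \eqref{eq:third}. For small $v$, \eqref{eq:I} and \eqref{eq:Gbound} give $\sqrt{G_c}\le\lambda\le2\sqrt{G_c}$ and
\[
v(\lambda^2-G_c)=\int_\Omega A(\xi)\cdot\xi\de x\le Cv^{4/3},
\]
which is the upper bound. Put $h:=v^{2/3}$ and $w:=U-\lambda U_0$. By \eqref{eq:steady} and \eqref{eq:A}, $\|\nabla w\|_2\le C\|A(\xi)\|_2\le Ch$. Let $g:=h\,eD_hU_0$. For fixed $K\ge2$ and small $v$, \eqref{eq:U0shift} and Lemma~\ref{lem:U0} give
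\[
\int_\Omega|g|^2\ge ch,\qquad\int_{\Omega\setminus B_{Kh}}|g|^2\le\frac{Ch}K,\qquad\int_{B_{Kh}}|g|^3\le C(Kh)^{1/2}.
\]
Fix $K$ so large that $\int_{B_{Kh}}|g|^2\ge ch/2$. The inequality $(\int|g|^2)^2\le\int|g|\int|g|^3$ then yields $\int_{B_{Kh}}|g|\ge ch^{3/2}$. On the other hand, $\int_{B_{Kh}}|h\,eD_hw|\le Ch\|\nabla w\|_2\le Ch^2$. Hence, for small $v$,
\[
\frac hv\int_{B_{(K+1)h}}|\xi|\de x\ge\int_{B_{Kh}}|h\,eD_hU|\de x\ge ch^{3/2},\qquad\text{that is,}\qquad\int_{B_{(K+1)h}}|\xi|\de x\ge ch^2 .
\]
We have $\psi(s)\ge\delta s-\delta^2$ for $0<\delta\le1$. With a small fixed $\delta$ we conclude that $\int_\Omega A(\xi)\cdot\xi\ge ch^2=cv^{4/3}$.
\end{proof}

\section{Existence of quasistatic evolutions}\label{sec:qs}

In this section we prove Theorem~\ref{thm:qs}. The key point is that the viscous stress lies in $L^{q'}$ with $q'>4$, so that it is less singular than an Irwin mode. Then the stress intensity vector is well defined and passes to weak limits. A time discretisation gives stability and one energy inequality, and stability implies the opposite inequality.

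Here $a(u,\varphi):=\int_\Omega\C eu\cdot e\varphi\de x$ and $\|u\|_a^2:=a(u,u)$. By (Q) and the Korn-Poincar\'e inequality, $\|u\|_V\le C\|u\|_a$ and $\|u\|_Y\le C\|eu\|_q$ on $X_{\ell_1}$. We fix an open rectangle $O\Subset\Omega$ containing $[\ell_0,\ell_1]\times\{0\}$, and $\chi\in C_c^\infty(O;[0,1])$ equal to $1$ near this segment. Given $F\in L^{q'}(\Omega)$ and $f\in L^2(\Omega)$, we say that $u\in X_\ell$ is an \emph{equilibrium with data $(\ell,F,f)$} if
\begin{equation}\label{eq:equil}
a(u,\varphi)+\langle H,\varphi\rangle=0\quad\text{for all }\varphi\in X_\ell,\qquad\langle H,\varphi\rangle:=\int_\Omega(F\cdot e\varphi-f\cdot\varphi)\de x .
\end{equation}
Note that $H\in Y'$.

We use two classical facts about $H^1$ solutions of $-\div(\C eu+F)=f$ with the natural boundary condition on the crack. The first is the local $L^s$ estimate, $2\le s<\infty$, see \cite{ADN}. If $D_r$ denotes either the disc $B_r$, or the half-disc with the boundary condition on its flat side, then
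\begin{equation}\label{eq:CZ}
\|\nabla u\|_{L^s(D_1)}\le C\big(\|\nabla u\|_{L^2(D_2)}+\|F\|_{L^s(D_2)}+\|f\|_{L^2(D_2)}\big).
\end{equation}
The second is Grisvard's expansion \cite{Grisvard}. If $F=0$ and the domain is $B_2$ slit along the negative axis, there is $k\in\R^2$ such that $u-S_k$ is of class $H^2$ in the slit disc $B_1$. Consequently, for every $s<\infty$,
\begin{equation}\label{eq:gris}
|k|+\|\nabla(u-S_k)\|_{L^s(B_1)}\le C_s\big(\|\nabla u\|_{L^2(B_2)}+\|f\|_{L^2(B_2)}\big).
\end{equation}

\begin{lemma}\label{lem:dec}
An equilibrium $u$ with data $(\ell,F,f)$, $\ell\in[\ell_0,\ell_1]$, has a stress intensity vector $k$, and
\[
|k|+\|\nabla(u-S_k^\ell)\|_{L^{q'}(O)}\le C\big(\|u\|_V+\|F\|_{q'}+\|f\|_2\big).
\]
\end{lemma}

\begin{proof}
Let $s:=q'>4$. By \eqref{eq:CZ} it suffices to argue in a fixed disc around the tip, which we rescale to $B_2$. For $j\ge0$ let $R_j:=B_{2^{1-j}}\setminus B_{2^{-j}}$ and $\alpha_j:=\|F\|_{L^s(R_j)}$. Let $w_j$ solve the problem in the slit disc with data $F1_{R_j}$ and $f=0$, and with $w_j=0$ on $\partial B_2$. The energy estimate and H\"older's inequality give
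\[
\|\nabla w_j\|_{L^2(B_2)}\le C2^{-j(1-2/s)}\alpha_j .
\]
We apply \eqref{eq:gris}, rescaled to $B_{2^{-j}}$ and with exponent $2s$. We obtain $k_j$ such that
\[
|k_j|\le C2^{-j(1/2-2/s)}\alpha_j,\qquad\|\nabla(w_j-S_{k_j})\|_{L^{2s}(B_{2^{-j-1}})}\le C2^{j/s}\alpha_j .
\]
For $i\ge j+2$, H\"older's inequality gives $\|\nabla(w_j-S_{k_j})\|_{L^s(R_i)}\le C2^{-(i-j)/s}\alpha_j$. For $1\le i\le j+1$, we use \eqref{eq:CZ} at scale $2^{-i}$ and the homogeneity of $S_{k_j}$:
\[
\|\nabla w_j\|_{L^s(R_i)}\le C2^{-(j-i)(1-2/s)}\alpha_j,\qquad\|\nabla S_{k_j}\|_{L^s(R_i)}\le C2^{-(j-i)(1/2-2/s)}\alpha_j .
\]
Since $s>4$, in all cases $\|\nabla(w_j-S_{k_j})\|_{L^s(R_i)}\le C2^{-\delta|i-j|}\alpha_j$ for some $\delta>0$. Young's inequality for sequences yields
\[
\sum_j\big(|k_j|+\|\nabla w_j\|_{L^2(B_2)}\big)+\Big\|\sum_j\nabla(w_j-S_{k_j})\Big\|_{L^s(B_1)}\le C\|F\|_{L^s(B_2)} .
\]
It remains to apply \eqref{eq:gris} to $u-\sum_jw_j$.
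\end{proof}

If $y\in X_{\ell_1}$, then $(1-\chi)y\in X_{\ell_0}$. Hence an equilibrium satisfies
\begin{equation}\label{eq:split}
a(u,y)=a(S_k^\ell,\chi y)+\langle P,y\rangle,\qquad\langle P,y\rangle:=a(u-S_k^\ell,\chi y)-\langle H,(1-\chi)y\rangle ,
\end{equation}
and $\|P\|_{Y'}$ obeys the bound of Lemma~\ref{lem:dec}. The gradient of $S_k^\ell$ is bounded outside a disc around the tip, and is small in $L^2$ inside it if the disc is small. Therefore, for every $\delta>0$,
\begin{equation}\label{eq:ehrling}
|a(u,y)|\le|k|\big(\delta\|y\|_V+C_\delta\|y\|_Y\big)+\|P\|_{Y'}\|y\|_Y\quad\text{for }y\in X_{\ell_1}.
\end{equation}

We now discretise. Let $\tau_n:=T/n$, and let $f^j$ be the mean of $f$ on $((j-1)\tau_n,j\tau_n)$. Starting from $(u^0,\ell^0):=(u^0,\ell_0)$, for $s\in(0,\tau_n]$ we consider
\[
\Phi^j_s(u,\ell):=\frac12\|u\|_a^2+G_c\ell+s\int_\Omega\Psi\Big(\frac{eu-eu^{j-1}}s\Big)\de x-\int_\Omega f^j\cdot(u-u^{j-1})\de x
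\]
on the pairs with $\ell\in[\ell^{j-1},\ell_1]$ and $u\in X_\ell$. Minimisers exist by the direct method. We take for $(u^j,\ell^j)$ a minimiser with $s=\tau_n$.

\begin{lemma}\label{lem:stab}
Every minimiser $(u,\ell)$ of $\Phi_s^j$ is an equilibrium with data $(\ell,A((eu-eu^{j-1})/s),f^j)$. If $\ell<\ell_1$, its stress intensity vector satisfies $\G(k)\le G_c$.
\end{lemma}

\begin{proof}
The first claim is the Euler-Lagrange equation. For the second, take $r$ small and $0<h<r/4$. Let $\eta$ be a cut-off function supported in $B_r(\ell\be_1)$, equal to $1$ on $B_{r/2}(\ell\be_1)$, with $|\nabla\eta|\le C/r$. Set $y:=S_k^{\ell+h}-S_k^\ell=-\int_0^h\partial_1S_k^{\ell+h'}\de h'$. Since $|\nabla^2S_k|\le C|x|^{-3/2}$ and $q<4/3$,
\[
\|\eta y\|_Y\le Chr^{2/q-3/2}.
\]
We compare $(u,\ell)$ with $(u+\eta y,\ell+h)$. The changes in the last two terms of $\Phi_s^j$ are at most $C\|\eta y\|_Y$, with $C$ independent of $h$ and $r$. By Lemma~\ref{lem:dec}, the same bound holds for $a(u-S_k^\ell,\eta y)$. Since $a(S_k^{\ell+h},\eta y)=0$, the remaining change of elastic energy is
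\[
a(S_k^\ell,\eta y)+\tfrac12a(\eta y,\eta y)=-a(y,\eta y)+\tfrac12a(\eta y,\eta y)=-\G(k)h+O(h^2/r).
\]
Here we used \eqref{eq:irwin} and the bound $|\nabla y|+|y|/|x-\ell\be_1|\le Ch|x-\ell\be_1|^{-3/2}$ outside $B_{r/2}(\ell\be_1)$. By minimality,
\[
0\le G_c-\G(k)+Cr^{2/q-3/2}+Ch/r .
\]
We let $h\to0$ and then $r\to0$.
\end{proof}

\begin{lemma}\label{lem:limit}
There exist $u\in L^\infty(0,T;V)\cap W^{1,q}(0,T;Y)$ with $u(0)=u^0$, a nondecreasing function $\ell$ with values in $[\ell_0,\ell_1]$, and $F\in L^{q'}((0,T)\times\Omega)$ with the following properties. For a.e.\ $t$, $u(t)$ is an equilibrium with data $(\ell(t),F(t),f(t))$, and $\G(k(t))\le G_c$ if $\ell(t)<\ell_1$. The functionals in \eqref{eq:split} satisfy $P\in L^{q'}(0,T;Y')$. Finally, setting
\[
\mathscr F(t):=\frac12\|u(t)\|_a^2+\int_0^t\langle H,\dot u\rangle\de s,
\]
we have for a.e.\ $t$
\begin{equation}\label{eq:upper}
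\mathscr F(t)+G_c(\ell(t)-\ell_0)+\int_0^t\!\!\int_\Omega\big(\Psi(e\dot u)+\Psi^*(F)-F\cdot e\dot u\big)\de x\de s\le\mathscr F(0).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: discrete energy estimate.} The function $m(s):=\min\Phi^j_s$ is nonincreasing and does not exceed $\frac12\|u^{j-1}\|_a^2+G_c\ell^{j-1}$. Let $m$ be differentiable at $s$, and let $(u,\ell)$ minimise $\Phi_s^j$. Then $s'\mapsto\Phi^j_{s'}(u,\ell)$ touches $m$ from above at $s$, so that
\[
-m'(s)=\int_\Omega\Psi^*\big(A((eu-eu^{j-1})/s)\big)\de x .
\]
Choose such a point $s_j$ with $-\tau_nm'(s_j)\le m(0+)-m(\tau_n)$. Let $(\tilde u^j,\tilde\ell^j)$ be a corresponding minimiser, with viscous stress $\tilde F^j$ and stress intensity vector $\tilde k^j$. Denote by $u_n$ the piecewise affine interpolant of the $u^j$. Denote by $\ell_n,\tilde u_n,\tilde\ell_n,\tilde F_n,\tilde k_n$ the functions equal to $\ell^{j-1},\tilde u^j,\tilde\ell^j,\tilde F^j,\tilde k^j$ on $((j-1)\tau_n,j\tau_n]$. Summing over the steps, we get
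\begin{equation}\label{eq:discrete}
\frac12\|u^j\|_a^2+G_c(\ell^j-\ell_0)+\int_0^{j\tau_n}\!\!\!\int_\Omega\big(\Psi(e\dot u_n)+\Psi^*(\tilde F_n)-f\cdot\dot u_n\big)\de x\de t\le\frac12\|u^0\|_a^2 .
\end{equation}
By \eqref{eq:psi} and $\|\dot u_n\|_2\le C\|e\dot u_n\|_q$, the sequence $u_n$ is bounded in $L^\infty(0,T;V)\cap W^{1,q}(0,T;Y)$, and $\tilde F_n$ and $A(e\dot u_n)$ are bounded in $L^{q'}((0,T)\times\Omega)$.

\emph{Step 2: the interpolants are close.} Let $y:=\tilde u^j-u^{j-1}$. Comparison with $(u^{j-1},\ell^{j-1})$ gives
\[
G_c(\tilde\ell^j-\ell^{j-1})+\frac12\|y\|_a^2+s_j\int_\Omega\Psi(ey/s_j)\de x\le-a(u^{j-1},y)+\int_\Omega f^j\cdot y\de x .
\]
Hence $\|y\|_V\le C$ and, by \eqref{eq:psi}, $\|y\|_Y\le C\tau_n^{1/q'}$. For $j\ge2$ the function $u^{j-1}$ is an equilibrium, with viscous stress $F^{j-1}=A((eu^{j-1}-eu^{j-2})/\tau_n)$. Thus \eqref{eq:ehrling} gives
\[
0\le\tilde\ell^j-\ell^{j-1}\le C\big(1+\|F^{j-1}\|_{q'}\big)\big(\delta+C_\delta\tau_n^{1/q'}\big).
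\]
Since $\delta$ is arbitrary, $\tilde\ell_n-\ell_n\to0$ in $L^1(0,T)$.

\emph{Step 3: passage to the limit.} By Lemma~\ref{lem:dec}, $\tilde k_n$ is bounded in $L^{q'}(0,T)$ and $\nabla(\tilde u_n-S^{\tilde\ell_n}_{\tilde k_n})$ is bounded in $L^{q'}((0,T)\times O)$. Using Helly's theorem, we select a subsequence along which $\ell_n\to\ell$ and $\tilde\ell_n\to\ell$ a.e., with $\ell$ nondecreasing, and
\[
u_n\rightharpoonup u\text{ in }W^{1,q}(0,T;Y),\qquad\tilde u_n\overset*\rightharpoonup u\text{ in }L^\infty(0,T;V),\qquad\tilde F_n\rightharpoonup F,\quad\tilde k_n\rightharpoonup k\text{ in }L^{q'}.
\]
Moreover $u_n(t_n)\rightharpoonup u(t)$ in $V$ whenever $t_n\to t$. Hence $u(t)\in X_{\ell(t)}$ for a.e.\ $t$, and \eqref{eq:upper} follows from \eqref{eq:discrete} by lower semicontinuity.

Let $\ell'\in(0,\ell_1)$ and $\varphi\in X_{\ell'}$. The discrete equation holds for $\varphi$ on $\{\tilde\ell_n>\ell'\}$, and the indicator of this set tends to $1$ a.e.\ on $\{\ell>\ell'\}$. So \eqref{eq:equil} holds for $\varphi$ a.e.\ on $\{\ell>\ell'\}$. The union of the spaces $X_{\ell'}$ with $\ell'<\ell(t)$ is dense in $X_{\ell(t)}$, because a point has zero capacity. By separability, $u(t)$ is an equilibrium for a.e.\ $t$.

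Translations are continuous in $L^2$, so $\nabla S^{\tilde\ell_n}_{\tilde k_n}\rightharpoonup\nabla S^\ell_k$ in $L^2((0,T)\times O)$. Therefore $\nabla(u-S_k^\ell)\in L^{q'}((0,T)\times O)$. This identifies $k(t)$ as the stress intensity vector of $u(t)$ and shows that $P\in L^{q'}(0,T;Y')$. Finally, on $\{\ell<\ell_1\}$ the function $k$ is the weak limit of $\tilde k_n1_{\{\tilde\ell_n<\ell_1\}}$. By Lemma~\ref{lem:stab}, these functions take values in the closed convex set $\{\G\le G_c\}$.
\end{proof}

The next lemma is the chain rule across the tip. We write $\Delta g(t):=g(t+\epsilon)-g(t)$ for $\epsilon>0$.

\begin{lemma}\label{lem:chain}
For a.e.\ $0<t_1<t_2<T$,
\[
\mathscr F(t_1)-\mathscr F(t_2)\le\liminf_{\epsilon\to0}\int_{t_1}^{t_2}\G(k(t))\frac{\Delta\ell(t)}\epsilon\de t\le G_c(\ell(t_2)-\ell(t_1)).
\]
\end{lemma}

\begin{proof}
For a.e.\ $t$ the function $\Delta u(t)$ is admissible in the equation at time $t+\epsilon$. Hence
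\begin{equation}\label{eq:incr}
\tfrac12\|u(t)\|_a^2-\tfrac12\|u(t+\epsilon)\|_a^2=\langle H(t+\epsilon),\Delta u(t)\rangle+\tfrac12\|\Delta u(t)\|_a^2 .
\end{equation}
Since $\Delta u/\epsilon\to\dot u$ in $L^q(t_1,t_2;Y)$, at Lebesgue points $t_1,t_2$ of $\|u\|_a^2$ we obtain
\begin{equation}\label{eq:loss}
\mathscr F(t_1)-\mathscr F(t_2)=\lim_{\epsilon\to0}\frac1{2\epsilon}\int_{t_1}^{t_2}\|\Delta u\|_a^2\de t .
\end{equation}
We now use \eqref{eq:split} at the times $t$ and $t+\epsilon$. We have $a(S_{k'}^{\ell(t+\epsilon)},\chi\Delta u(t))=0$ for every $k'\in\R^2$, so we may replace $k(t+\epsilon)$ by $k(t)$. This gives
\[
\|\Delta u\|_a^2=a(y,\chi\Delta u)+\langle\Delta P,\Delta u\rangle,\qquad y:=S_{k(t)}^{\ell(t+\epsilon)}-S_{k(t)}^{\ell(t)} .
\]
If $\Delta\ell(t)=0$, then $y=0$. Otherwise $\ell(t)<\ell_1$, so $\G(k(t))\le G_c$ and $|\nabla y|\le C\Delta\ell$ on the support of $\nabla\chi$. In both cases \eqref{eq:irwin} and Young's inequality give
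\[
\tfrac12\|\Delta u\|_a^2\le\G(k)\Delta\ell+\big(\|\Delta P\|_{Y'}+C\Delta\ell\big)\|\Delta u\|_Y .
\]
The factor in parentheses tends to $0$ in $L^{q'}(t_1,t_2)$, while $\|\Delta u\|_Y/\epsilon$ is bounded in $L^q(t_1,t_2)$. With \eqref{eq:loss} this proves the first inequality. The second holds because $\G(k)\Delta\ell\le G_c\Delta\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qs}]
We may extend $f$ and carry out the construction on a longer interval. It is therefore enough to prove the assertions on $[0,T)$.

By weak continuity, $\mathscr F(0)\le\liminf_{t_1\to0}\mathscr F(t_1)$. Lemma~\ref{lem:chain} then gives $\mathscr F(0)\le\mathscr F(t)+G_c(\ell(t)-\ell_0)$ for a.e.\ $t$. The integrand in \eqref{eq:upper} is nonnegative, so it vanishes. This means that $F=A(e\dot u)$, so $u$ is a weak solution, and that
\begin{equation}\label{eq:bal}
\mathscr F(t)+G_c(\ell(t)-\ell_0)=\mathscr F(0)\quad\text{for a.e.\ }t .
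\end{equation}
Both inequalities in Lemma~\ref{lem:chain} are now equalities. Fatou's lemma, applied to $(G_c-\G(k))\Delta\ell/\epsilon\ge0$, completes the proof of (ii).

Suppose that $\ell$ jumps at $t_0\in(0,T)$. Then $\ell<\ell_1$, and hence $|k|\le C$, on $(0,t_0)$. By convexity and \eqref{eq:ehrling}, for a.e.\ $t\in(t_0-\epsilon,t_0)$,
\[
\tfrac12\|u(t)\|_a^2-\tfrac12\|u(t+\epsilon)\|_a^2\le-a(u(t),\Delta u(t))\le C\delta+\big(C_\delta+\|P(t)\|_{Y'}\big)\|\Delta u(t)\|_Y .
\]
We average over $(t_0-\epsilon,t_0)$ and let $\epsilon\to0$. The last term disappears by H\"older's inequality. By \eqref{eq:bal}, the left-hand side tends to $G_c(\ell(t_0+)-\ell(t_0-))$. Since $\delta$ is arbitrary, there is no jump.

Next fix any $t_0\in[0,T)$. For a.e.\ $t>t_0$ we have $u(t_0)\in X_{\ell(t)}$, and as in \eqref{eq:incr}
\[
\tfrac12\|u(t)\|_a^2\le\tfrac12\|u(t_0)\|_a^2-\langle H(t),u(t)-u(t_0)\rangle .
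\]
The mean of the last term over $(t_0,t_0+\epsilon)$ tends to $0$, again by H\"older's inequality. Together with weak lower semicontinuity, this shows that the mean of $\mathscr F$ tends to $\mathscr F(t_0)$. So \eqref{eq:bal} holds at $t_0$, with $\ell(t_0+)$ in place of $\ell(t_0)$. For $t_0=0$ this gives $\ell(0+)=\ell_0$, and we set $\ell(0):=\ell_0$. Thus $\ell$ is continuous and \eqref{eq:global} holds. Lemma~\ref{lem:loc}(iii) gives \eqref{eq:local}.

Finally, let $f$ be constant in time, and let $u_{el}$ be the equilibrium with data $(\ell_0,0,f)$, with $\G(k_{el})>G_c$. Suppose that $\ell\equiv\ell_0$. Lemma~\ref{lem:dec}, applied to $u(t)-u_{el}$, gives $|k(t)-k_{el}|\le C\|F(t)\|_{q'}$. By (ii) and \eqref{eq:psi} we deduce that $\int_\Omega F\cdot e\dot u\ge\int_\Omega\Psi^*(F)\ge c$ for a.e.\ $t$, with $c$ independent of $T$. On the other hand, \eqref{eq:global} bounds the total dissipation independently of $T$, because $\frac12\|u\|_a^2-\int f\cdot u$ is bounded below. Hence $T$ is bounded.
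\end{proof}

\section{Energy-dissipation balance and the viscoelastic paradox}\label{sec:paradox}

In this section we prove Theorem~\ref{thm:paradox}. Let $4/3\le q\le 2$, and let $u$ be a weak solution that satisfies \eqref{eq:local}. We show that near almost every regular growth point the energy lost at scale $r$ is $o(r^{d-1})$, which is too little to pay for the crack.

The function $g:=|\nabla\dot u|^q+|F|^{q'}$ is locally integrable in space-time. Hence $r^{1-d}\int_{B_r(t,x)}g\to0$ as $r\to 0$ for $\HH^{d-1}$-a.e.\ $(t,x)$, see \cite[Section 2.4.3]{EG}. The projection onto $\R^d$ of the exceptional set is $\HH^{d-1}$-negligible. It is therefore enough to reach a contradiction at a regular growth point $x_0$ such that this limit vanishes at $(t_0,x_0)$, where $t_0=\tau(x_0)$. We fix such a point and set
\[
u_r(t,x):=r^{-1/2}u(t_0+rt,x_0+rx),\quad F_r(t,x):=r^{1/2}F(t_0+rt,x_0+rx),\quad f_r(t,x):=r^{3/2}f(t_0+rt,x_0+rx).
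\]
The crack and the arrival time are rescaled accordingly. The integral identity in \eqref{eq:weak} and the balance \eqref{eq:local} are invariant, with the same $G_c$. The relation between $F$ and $e\dot u$ will not be used again.

For small $r$, by (R1) the rescaled crack does not meet $B_2$ at times $t<-2\Lambda$. At all times $t<0$ the two traces of $u_r(t)$ on the crack path agree on the set $\{\tau\ge0\}$, and by (R2) this set has measure at least $1/\Lambda$ in $B_1$. After enlarging $\Lambda$, every function $y$ of class $W^{1,q}$ on the two sides of the path, whose traces agree on this set, satisfies
\begin{equation}\label{eq:poin}
\inf_{c\in\R^d}\|y-c\|_{L^2(B_2)}\le C\|\nabla y\|_{L^q(B_\Lambda)} .
\end{equation}
To see this, flatten the Lipschitz graph and apply the Sobolev-Poincar\'e inequality on each side, which is possible since $q\ge2d/(d+2)$. The trace inequality on the set where the traces agree then controls the difference of the two mean values. Here and below, constants do not depend on $r$.

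Let $I:=(-3\Lambda,0)$ and
\[
\alpha_r:=\|F_r\|_{L^{q'}(I\times B_\Lambda)}+\|f_r\|_{L^\infty(I;L^2(B_\Lambda))},\qquad\beta_r:=\|\nabla\dot u_r\|_{L^q(I\times B_\Lambda)},\qquad\kappa:=\frac32-\frac2q=\frac2{q'}-\frac12 .
\]
The assumption $q\ge4/3$ means that $\kappa\ge0$. By a change of variables, the choice of $x_0$, and $d\le3$,
\begin{equation}\label{eq:scal}
\alpha_r=O(r^{-\kappa}),\qquad\beta_r=o(r^\kappa)\quad\text{as }r\to0 .
\end{equation}
We shall often use that
\begin{equation}\label{eq:osc}
\|\nabla u_r(t)-\nabla u_r(s)\|_{L^q(B_\Lambda)}\le C\beta_r\quad\text{for }s,t\in I .
\end{equation}
Fix $\omega\in C_c^\infty(-3\Lambda,-2\Lambda)$ with $\int\omega=1$. The state of the body just before the crack arrives is
\[
\bar u_r:=\int\omega(t)u_r(t)\de t,\qquad M_r:=\|\nabla\bar u_r\|_{L^{q'}(B_1)} .
\]
We first show that its strain is no larger than the bound \eqref{eq:scal} for the viscous stress.

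\begin{lemma}\label{lem:ahead}
We have $M_r<\infty$ for small $r$, and $M_r=O(r^{-\kappa})$ along a sequence $r\to0$.
\end{lemma}

\begin{proof}
The ball $B_2$ is uncracked at the times in the support of $\omega$. Therefore
\[
-\div\C e\bar u_r=\div\int\omega F_r\de t+\int\omega f_r\de t+\varrho\int\dot\omega\,\dot u_r\de t\quad\text{in }B_2 .
\]
By \eqref{eq:poin}, the last term is a constant plus a function of norm at most $C\beta_r$ in $L^2(B_2)$, and $L^2(B_2)\hookrightarrow W^{-1,q'}(B_2)$. Let $y\in W_0^{1,q'}(B_2)$ solve the same system with this constant removed. The Calder\'on-Zygmund estimate gives $\|\nabla y\|_{L^{q'}(B_2)}\le C(\alpha_r+\beta_r)$. The derivatives of $\bar u_r-y$ solve the homogeneous system. With $N_r:=\|\nabla\bar u_r\|_{L^1(B_2)}$, interior estimates give $\|\nabla(\bar u_r-y)\|_{L^\infty(B_1)}\le C(N_r+\alpha_r+\beta_r)$. Hence, for $\theta\le1/2$,
\begin{equation}\label{eq:M}
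M_r\le C(N_r+\alpha_r+\beta_r),\qquad\|\nabla\bar u_r\|_{L^1(B_{2\theta})}\le C\theta^dN_r+C(\alpha_r+\beta_r).
\end{equation}
We have $\nabla\bar u_{\theta r}(x)=\theta^{1/2}\int\omega(t)\nabla u_r(\theta t,\theta x)\de t$. By \eqref{eq:osc} and \eqref{eq:M},
\[
N_{\theta r}\le\theta^{1/2-d}\big(\|\nabla\bar u_r\|_{L^1(B_{2\theta})}+C\beta_r\big)\le C\theta^{1/2}N_r+C_\theta(\alpha_r+\beta_r).
\]
Fix $\theta$ with $C\theta^{1/2}\le1/2$. Since $\kappa\ge0$, \eqref{eq:scal} gives $(\theta r)^\kappa N_{\theta r}\le\frac12r^\kappa N_r+C$. Thus $r^\kappa N_r$ is bounded along a geometric sequence, and \eqref{eq:M} concludes the proof.
\end{proof}

Next we estimate the lost energy by means of the energy relative to $\bar u_r$.

\begin{lemma}\label{lem:flux}
For small $r$,
\[
G_c\,r^{1-d}\,\HH^{d-1}\big(\{\tau\le t_0\}\cap B_{r/2}(x_0)\big)\le C\beta_r(\alpha_r+\beta_r+M_r).
\]
\end{lemma}

\begin{proof}
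We work in the rescaled variables and omit the index $r$. Fix $\phi\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{1/2}$. Set $w(t):=u(t)-\bar u-m(t)$, where $m(t)\in\R^d$ is chosen so that $\int\phi^2w(t)\de x=0$. Set also
\[
\Sigma:=F+\C e\bar u,\qquad J(t):=\frac12\int\phi^2\big(\varrho|\dot w|^2+\C ew\cdot ew\big)\de x,\qquad h(t):=\|\nabla\dot u(t)\|_{L^q(B_\Lambda)} .
\]
Then $\sigma=\C ew+\Sigma$, $\|\Sigma\|_{L^{q'}(I\times B_1)}\le C(\alpha+M)$, and $\|h\|_{L^q(I)}=\beta$. By \eqref{eq:poin} and \eqref{eq:osc}, for a.e.\ $t\in I$,
\begin{equation}\label{eq:w}
\|\dot w(t)\|_{L^2(B_1)}+\|\nabla\dot w(t)\|_{L^q(B_1)}\le Ch(t),\qquad\|w(t)\|_{L^2(B_1)}+\|\nabla w(t)\|_{L^q(B_1)}\le C\beta .
\end{equation}

\emph{Step 1: the relative energy.} Let $\nu$ be the measure on the time axis given by $\nu(S):=G_c\int_{\{\tau\in S\}}\phi^2\de\HH^{d-1}$. The left-hand side of the claimed inequality is at most $\nu([-2\Lambda,0])$. We test \eqref{eq:local} and \eqref{eq:weak} with $\phi^2$ times a function of $t$. In the sense of distributions in a neighbourhood of $\overline I$,
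\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\phi^2E\de x+\nu&=\int\big(\phi^2f\cdot\dot u-\phi^2F\cdot e\dot u-\sigma\cdot(\dot u\odot\nabla\phi^2)\big)\de x,\\
\varrho\,\ddot m\int\phi^2\de x&=\int\big(\phi^2f-\sigma\nabla\phi^2\big)\de x .
\end{align*}
In particular $\varrho\dot m$ is absolutely continuous. From the first identity we subtract the second multiplied by $\dot m$. We also subtract the identity $\frac{\mathrm d}{\mathrm dt}\int\phi^2\C e\bar u\cdot ew=\int\phi^2\C e\bar u\cdot e\dot w$, which holds because $e\bar u\in L^{q'}(B_1)$. The result is
\[
\dot J+\nu=R,\qquad R:=\int\big(\phi^2f\cdot\dot w-\Sigma\cdot e(\phi^2\dot w)-\C ew\cdot(\dot w\odot\nabla\phi^2)\big)\de x .
\]
The function $R$ is integrable in a neighbourhood of $\overline I$.

Let $\zeta$ be smooth and nondecreasing, equal to $0$ near $(-\infty,-3\Lambda]$ and to $1$ near $[-2\Lambda,\infty)$. Put $\eta:=\zeta\dot\zeta$ and $K:=\operatorname{ess\,sup}_I\zeta^2J<\infty$. By \eqref{eq:w},
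\[
\int_I\zeta^2|R|\de t\le C\beta\big(\sqrt K+\alpha+M\big).
\]
We integrate $\frac{\mathrm d}{\mathrm dt}(\zeta^2J)+\zeta^2\nu=2\eta J+\zeta^2R$ from $-3\Lambda$ to $t$. First we take the essential supremum over $t<0$. Then we let $t\downarrow0$ and use $J\ge0$. This gives
\begin{equation}\label{eq:K}
K+\nu([-2\Lambda,0])\le4\int_I\eta J\de t+C\beta\big(\sqrt K+\alpha+M\big).
\end{equation}

\emph{Step 2: the energy before the crack arrives.} The function $\eta\phi^2w$ is admissible in \eqref{eq:weak}. Its spatial integral vanishes at all times, so $\dot u$ may be replaced by $\dot w$ in the inertial term. We obtain
\begin{align*}
2\int_I\eta J\de t&=\int_I\!\int\varrho\,\phi^2\big(2\eta|\dot w|^2+\dot\eta\,\dot w\cdot w\big)\de x\de t\\
&\quad+\int_I\!\int\eta\big(\phi^2f\cdot w-\Sigma\cdot e(\phi^2w)-\C ew\cdot(w\odot\nabla\phi^2)\big)\de x\de t .
\end{align*}
Since $\eta\le C\zeta$, we have $\varrho\eta\|\phi\dot w\|_{L^2}+\eta\|\phi\,ew\|_{L^2}\le C\sqrt K$. By \eqref{eq:w}, the first and the last of the five terms are then bounded by $C\beta\sqrt K$. The second is bounded by $C\beta^2$, and the remaining two by $C\beta(\alpha+M)$. Inserting these bounds in \eqref{eq:K}, we get
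\[
K+\nu([-2\Lambda,0])\le C\beta\big(\sqrt K+\alpha+\beta+M\big).
\]
Young's inequality absorbs the term with $\sqrt K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paradox}]
Along the sequence of Lemma~\ref{lem:ahead}, \eqref{eq:scal} gives $\beta_r(\alpha_r+\beta_r+M_r)\to0$. By (R2), the left-hand side in Lemma~\ref{lem:flux} stays bounded away from $0$. This contradiction shows that the regular growth points form an $\HH^{d-1}$-negligible set.

For a one-tip crack, Remark~\ref{rem:reg} then gives $\HH^1(\{0<\tau<T\})=0$, so $\ell$ is constant on $(0,T)$. The last assertion follows from Lemma~\ref{lem:loc}(iii).
\end{proof}

\end{document}
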